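# Rigid 4D supersymmetric backgrounds for all $\mathcal N$ and their discrete quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butter, Inverso and Lodato classified the four-dimensional rigid $\mathcal N=2$ backgrounds with eight real supercharges, up to discrete identifications. We remove both the restriction on $\mathcal N$ and the proviso on identifications. For every $\mathcal N\ge3$ we find all rigid backgrounds with $4\mathcal N$ supercharges, over the complex numbers and in Lorentzian and Euclidean signature. For every $\mathcal N\ge2$ and in both signatures we then find all discrete quotients that preserve every supercharge, allowing arbitrary $R$-symmetry Wilson lines. The compact Euclidean backgrounds are $T^4$, $S^4$, Hopf manifolds and, only for $\mathcal N=2$, $T^2\times S^2$.

## 1 Introduction

Since Pestun's localization on the four-sphere [1], it has been important to know which curved spaces carry a given amount of rigid supersymmetry. Festuccia and Seiberg [2] obtained such spaces by freezing off-shell supergravity and found the $\mathcal N=1$ backgrounds with four supercharges. The Lorentzian list was later derived from deformations of the Poincaré superalgebra [3]. Butter, Inverso and Lodato [4] gave the local classification for $\mathcal N=2$ in both signatures. They noted some lens space and circle quotients and left the general quotient problem open.

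Less is known for $\mathcal N\ge3$. The fully supersymmetric solutions of dynamical supergravities have been determined [5, 6], but a rigid background obeys no field equations. Off-shell $\mathcal N=4$ examples with partial supersymmetry appear in [7]. Conformally flat $\mathrm U(\mathcal N)$ superspace and its $\mathrm{AdS}_4$ background are described in [8], building on [9]. Several of the superalgebras below are known as subalgebras of the superconformal algebra [10, 11]. In three dimensions, recent classifications treat particular small values of $\mathcal N$ [12, 13]. We know of no four-dimensional classification beyond $\mathcal N=2$.

This paper has two aims. The first is the local classification for all $\mathcal N\ge3$. Over $\mathbb C$ there are exactly three families, given in Section 2.3. Their curved Lorentzian forms are

- $\mathrm{AdS}_4$;
- $\mathbb R\times S^3$, $\mathrm{AdS}_3\times\mathbb R$ and the Nappi–Witten plane wave, each with a superalgebra for every splitting $\mathcal N=p+q$;
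- for even $\mathcal N$ only, $\mathrm{AdS}_2\times S^2$ with equal radii and a further plane wave superspace.

The Euclidean forms are

- $S^4$, $H^4$, $S^3\times\mathbb R$, $H^3\times\mathbb R$, and $H^2\times S^2$ with equal radii;
- three families of deformed supersymmetry on flat space, two of which have no real $\mathcal N=2$ member.

In particular, the warped spaces and unequal radii of [4] never extend to higher $\mathcal N$.

The second aim is the global classification, including $\mathcal N=2$. Testing a quotient by its action on Killing spinors is standard (see e.g. [14, 15]). For every background we compute the group $\mathcal K$ of all symmetries that fix every Killing spinor. The fully supersymmetric quotients are exactly those by discrete subgroups of $\mathcal K$. The groups are listed in Table 3.

Section 2 derives the general algebra, and Sections 3 and 4 give its real forms. Section 5 treats the quotients. Three appendices contain the longer calculations. The local $\mathcal N=2$ classification is taken from [4].

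## 2 The general rigid supersymmetry algebra

### 2.1 Rigid superspace

We work over $\mathbb C$ in this section. Let $A$ and $B$ be the two-dimensional spinor spaces and let $U=\mathbb C^{\mathcal N}$. We reserve the letters
$$\lambda\in A,\qquad \mu\in B^*,\qquad z\in U,\qquad u\in U^*.$$
Juxtaposition is composition, so $uz$ is a number and $zu$ is a rank-one matrix.

The supermatrices on $(A\oplus B\,|\,U)$ carry the usual superconformal grading:

- vectors $v\in\mathrm{Hom}(B,A)$ have degree $-2$;
- the supercharges $Q=\lambda u$ and $\bar Q=z\mu$ have degree $-1$;
- triples $(a,b,r)\in\mathfrak{gl}(A)\oplus\mathfrak{gl}(B)\oplus\mathfrak{gl}(U)$ have degree $0$;
- the remaining blocks have degrees $1$ and $2$.

The flat anticommutator $\kappa$ and the action of a triple are
$$\kappa(\lambda u,z\mu)=(uz)\,\lambda\mu,\qquad \lambda u\mapsto a\lambda u-\lambda ur,\qquad z\mu\mapsto rz\mu-z\mu b. \tag{2.1}$$
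The Lorentz and $R$-symmetry algebra $\mathfrak h$ consists of the triples with $\operatorname{tr}a=\operatorname{tr}b$, modulo the identity. Each element has a representative with $a$ and $b$ traceless. Let $\mathcal H$ be the corresponding group acting faithfully on the supercharges. Transposition exchanges $(\lambda,u,a)$ with $(\mu,z,b)$, and we call the transposed version of a statement its *mirror*.

Consider a superspace $\mathcal M^{4|4\mathcal N}$ with structure group $\mathcal H$ and dimension-zero torsion $\kappa$. We call it a *rigid background* if its Grassmann-odd torsions and curvatures vanish and its even ones are annihilated by the spinor derivatives. This is the criterion for full supersymmetry of [16], which is also used in [4]. We assume no particular supergravity multiplet. For spinors $s,s'$ we then have
$$\{\mathcal D_s,\mathcal D_{s'}\}=\mathcal D_{\kappa(s,s')}+R(s,s'),\qquad [\mathcal D_v,\mathcal D_s]=\mathcal D_{T_vs}, \tag{2.2}$$
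with $R(s,s')\in\mathfrak h$. The Bianchi identity for three spinor derivatives is
$$\sum_{\rm cyclic}\big(T_{\kappa(s,s')}+R(s,s')\big)s''=0. \tag{2.3}$$

We identify backgrounds that differ by a tensorial shift of the connection in $\mathcal D_v$. One such shift makes $\mathcal D_v$ a sum of anticommutators of spinor derivatives. Then $T$ and $R$ are covariantly constant, and the Jacobi identity fixes $[\mathcal D_v,\mathcal D_w]$ in terms of them. As in [4], the background is therefore locally a supercoset determined by the values of $T$ and $R$ at one point.

### 2.2 The background fields

Using matrix units $E$, define deformed supercharges
$$\begin{aligned}
\hat Q_\alpha^i&=E_\alpha{}^i+X^{ij}_{\alpha\beta}E_j{}^\beta+(G_\alpha{}^{\dot\beta})^i{}_jE_{\dot\beta}{}^j,\\
\hat{\bar Q}{}^{\dot\alpha}_i&=E_i{}^{\dot\alpha}+\bar X_{ij}^{\dot\alpha\dot\beta}E_{\dot\beta}{}^j+(G_\beta{}^{\dot\alpha})^j{}_iE_j{}^\beta.
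\end{aligned}\tag{2.4}$$
Write $\hat s$ for the deformation of $s$. Set $T_vs=[v,\hat s]$, and let $R(s,s')$ be the degree-zero part of $\{\hat s,\hat s'\}$. These solve (2.3), which is the degree $-1$ part of the Jacobi identity for supermatrices. Explicitly,
$$T_{\lambda'\mu}(\lambda u)=\lambda'\,uG_{\lambda\mu}-X(\lambda,\lambda';u,\cdot)\,\mu. \tag{2.5}$$
The triple $R(\lambda u,\lambda'u')$ has $b=0$ and
$$a=\lambda'X(\lambda,\cdot\,;u,u')+\lambda X(\lambda',\cdot\,;u',u),\qquad r=X(\lambda,\lambda';u,\cdot)\,u'+X(\lambda',\lambda;u',\cdot)\,u. \tag{2.6}$$
Finally $R(\lambda u,z\mu)=R_{\lambda\mu}(zu)$, where for any matrix $\Theta$ the triple $R_{\lambda\mu}(\Theta)$ is
$$a=\lambda\operatorname{tr}(\Theta G_{\cdot\,\mu}),\qquad b=\operatorname{tr}(\Theta G_{\lambda\,\cdot})\,\mu,\qquad r=\Theta G_{\lambda\mu}+G_{\lambda\mu}\Theta. \tag{2.7}$$
The other components are the mirrors of these.

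In Appendix A we prove the converse.

*For $\mathcal N\ge3$, every solution of (2.3) has this form, up to a shift of the connection, for a unique $\Phi=(X,\bar X,G)$ with $X^{ij}_{\alpha\beta}=-X^{ji}_{\beta\alpha}$ and likewise for $\bar X$.*

Thus $X^{ij}_{\alpha\beta}=\epsilon_{\alpha\beta}S^{ij}+Y^{ij}_{\alpha\beta}$, with $S$ symmetric and $Y$ antisymmetric in $ij$. These are the fields of conformally flat superspace [8]. For $\mathcal N=3,4$ this agrees with the known vanishing of the Weyl multiplet auxiliary fields under full supersymmetry [6].

### 2.3 Integrability conditions

The tensor $\Phi$ depends linearly and covariantly on $(T,R)$, so the spinor derivatives annihilate it. By (2.2), $R$ annihilates $\Phi$ when evaluated on the kernel of $\kappa$:
$$R(\lambda u,\lambda'u')\,\Phi=R(z\mu,z'\mu')\,\Phi=0,\qquad R_v(\Theta)\,\Phi=0\quad\text{for }\operatorname{tr}\Theta=0. \tag{2.8}$$
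We solve these quadratic equations in Appendix B. For $\mathcal N\ge3$ there are three possibilities.

**(I)** $G=0$, $\;X^{ij}_{\alpha\beta}=c_{\alpha\beta}C^{ij}$ and $\bar X^{\dot\alpha\dot\beta}_{ij}=\bar c^{\dot\alpha\dot\beta}\bar C_{ij}$, with $C\bar C\propto\mathbb 1$.

**(II)** $X=\bar X=0$ and $(G_\alpha{}^{\dot\alpha})^i{}_j=k_\alpha{}^{\dot\alpha}J^i{}_j$, with $J^2\propto\mathbb 1$.

**(III)** $X=\bar X=0$ and $(G_\alpha{}^{\dot\alpha})^i{}_j=n^i{}_\alpha\,m^{\dot\alpha}{}_j$, where $n:A\to U$ and $m:U\to B$ obey $mn=0$.

The constants of proportionality may vanish. In (I), one of $c,C$ is symmetric and the other antisymmetric, and we take $C=0$ if $X=0$. The same applies to the barred tensors.

### 2.4 The supercoset construction

We now show that each of these solutions defines a background. The argument holds for all $\mathcal N\ge2$.

Let $\mathfrak h_\Phi\subset\mathfrak h$ be the stabilizer of $\Phi$, and let $L$ be the span of (2.4). By Appendix B, every $R(s,s')$ lies in $\mathfrak h_\Phi$. The degree-two part of $\{\hat Q,\hat Q\}$ is bilinear in $X$ and $G$, so it vanishes, as does its mirror. That of $\{\hat Q^i_\alpha,\hat{\bar Q}{}_j^{\dot\alpha}\}$ is
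$$\Big(X^{il}_{\alpha\beta}\bar X_{jl}^{\dot\alpha\dot\beta}+(G_\alpha{}^{\dot\beta}G_\beta{}^{\dot\alpha})^i{}_j\Big)E_{\dot\beta}{}^\beta=:\delta^i_j\,f^{\dot\alpha\dot\beta}_{\alpha\beta}\,E_{\dot\beta}{}^\beta, \tag{2.9}$$
since the bracket is proportional to $\delta^i_j$ in all three cases. Define $\hat P_\alpha{}^{\dot\alpha}=E_\alpha{}^{\dot\alpha}+f^{\dot\alpha\dot\beta}_{\alpha\beta}E_{\dot\beta}{}^\beta$. Modulo $\mathfrak h_\Phi$, the only nonzero anticommutator is $\{\hat Q^i,\hat{\bar Q}_j\}=\delta^i_j\hat P$.

We claim that
$$\mathfrak g=\mathfrak h_\Phi\oplus L\oplus\langle\hat P\rangle$$
is a superalgebra. Clearly $\mathfrak h_\Phi$ preserves each summand. To compute $[\hat P,\hat Q^i]$, choose $j\ne i$ and write $\hat P=\{\hat Q^j,\hat{\bar Q}_j\}$ modulo $\mathfrak h_\Phi$, with no sum. Then
$$[\{\hat Q^j,\hat{\bar Q}_j\},\hat Q^i]=-[\{\hat Q^j,\hat Q^i\},\hat{\bar Q}_j]-[\{\hat{\bar Q}_j,\hat Q^i\},\hat Q^j]\in[\mathfrak h_\Phi,L]\subset L.$$
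With its mirror this gives $[\hat P,L]\subset L$. Hence $[\hat P,\hat P]\subset[\hat P,\{L,L\}+\mathfrak h_\Phi]\subset\mathfrak g$, which proves the claim.

On the supercoset of $(\mathfrak g,\mathfrak h_\Phi)$, take the negative-degree part of the Maurer–Cartan form as supervielbein and the degree-zero part as connection. This reproduces (2.5)–(2.7). We conclude:

*For $\mathcal N\ge3$, local rigid backgrounds correspond one-to-one to the $\mathcal H$-orbits of tensors of types (I)–(III).*

The commutator $[\hat P,\hat P]$ has degree zero, so it lies in $\mathfrak h_\Phi$. It has $r=0$ and $\operatorname{tr}a+\operatorname{tr}b=0$, so it is a pure Lorentz transformation. Spacetime is therefore a symmetric space with flat $R$-symmetry connection and parallel $\Phi$, and its curvature depends only on $f$. It is conformally flat, because $\mathfrak g$ acts on compactified Minkowski space with an open orbit. The Killing spinor equation is $\nabla_v\xi+T_v\xi=0$.

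For $\mathcal N=2$ this construction gives backgrounds of [4] with $W_{ab}=0$. There $S$ and $Y$ correspond to the fields of the same names, and the trace and traceless parts of $G$ correspond to $G_a$ and $G_a{}^i{}_j$. The tensor $f$ depends only on $c,\bar c,k$ and the scalars $C\bar C$ and $J^2$, and not on $\mathcal N$. We can therefore read off each metric from the $\mathcal N=2$ case.

## 3 Lorentzian backgrounds

Here $\mathcal H=(\mathrm{SL}(2,\mathbb C)\times\mathrm U(\mathcal N))/\mathbb Z_2$. The real structure comes from a Hermitian form that is positive on $U$ and pairs $A$ with $B$. Since $\Phi$ is unique, a background is real exactly when $\Phi$ is. This means that $\bar X$ is the conjugate of $X$ and that $(G_\alpha{}^{\dot\beta})^\dagger=G_\beta{}^{\dot\alpha}$. Assume $\Phi\neq0$.

In case (I), $CC^\dagger$ is a positive multiple of $\mathbb 1$. If $C$ is symmetric, a $\mathrm U(\mathcal N)$ transformation makes it proportional to $\mathbb 1$. If $C$ is antisymmetric, then $\mathcal N$ is even and $C$ can be made proportional to the standard symplectic form.

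In case (II) we may take $k$ and $J$ Hermitian, with $J=\operatorname{diag}(\mathbb 1_p,-\mathbb 1_q)$. Case (III) does not occur, because a Hermitian matrix with zero square vanishes. This gives Table 1.

| Background fields | Geometry | Unbroken $R$-symmetry |
|---|---|---|
| $\Phi=0$ | $\mathbb R^{3,1}$ | $\mathrm U(\mathcal N)$ |
| (I), $c=\epsilon$ | $\mathrm{AdS}_4$ | $\mathrm O(\mathcal N)$ |
| (I), $c$ symmetric, $\det c\ne0$, $\mathcal N$ even | $\mathrm{AdS}_2\times S^2$, equal radii | $\mathrm{USp}(\mathcal N)$ |
| (I), $c$ symmetric, $\det c=0$, $\mathcal N$ even | plane wave | $\mathrm{USp}(\mathcal N)$ |
| (II), $k$ timelike | $\mathbb R\times S^3$ | $\mathrm U(p)\times\mathrm U(q)$ |
| (II), $k$ spacelike | $\mathrm{AdS}_3\times\mathbb R$ | $\mathrm U(p)\times\mathrm U(q)$ |
| (II), $k$ null | Nappi–Witten plane wave | $\mathrm U(p)\times\mathrm U(q)$ |

*Table 1. All Lorentzian backgrounds with $\mathcal N\ge3$. Here $p+q=\mathcal N$.*

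In the second and third rows, $L$ consists of the odd supermatrices preserving a bilinear form with blocks proportional to $c$, $\bar c^{-1}$ and $C^{-1}$. It generates $\mathfrak{osp}(\mathcal N|4)$ and $\mathfrak{osp}(4^*|\mathcal N)$ respectively. In case (II) with $k$ invertible, $A\oplus B$ splits into the graphs of $\pm k$, which $L$ pairs with the two eigenspaces of $J$. Up to central terms this gives $\mathfrak{su}(2|p)\oplus\mathfrak{su}(2|q)$ or $\mathfrak{su}(1,1|p)\oplus\mathfrak{su}(1,1|q)$.

## 4 Euclidean backgrounds

Real Euclidean supercharges require $\mathcal N$ to be even and $A$, $B$, $U$ to be quaternionic. The $R$-symmetry group is $\mathrm U^*(\mathcal N)=\mathrm{GL}(\mathcal N/2,\mathbb H)$, which is $\mathrm{SU}(2)\times\mathrm{SO}(1,1)$ for $\mathcal N=2$. Real vectors are quaternions, so every nonzero real vector is an invertible map. The fields $X$ and $\bar X$ are separately real. The factors in (I)–(III) can be rescaled to be real as well.

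A real symmetric $C$ is a quaternionic skew-Hermitian form, classified by its rank. A real antisymmetric $C$ is a quaternionic Hermitian form, classified by its rank and signature. If $C\bar C\neq0$, then $\bar C\propto C^{-1}$. In case (II) we rescale $J$ so that $J^2=\pm\mathbb 1$ or $0$. In case (III) the nonzero maps $n$ and $m$ are $\mathbb H$-linear, so $n$ is injective and $m$ is surjective. This gives Table 2.

| Background fields | Geometry | Unbroken $R$-symmetry |
|---|---|---|
| $\Phi=0$ | $\mathbb R^4$ | $\mathrm U^*(\mathcal N)$ |
| (I), $C\bar C\neq0$, $c=\epsilon$ | $S^4$ or $H^4$, by the sign of $f$ | $\mathrm{SO}^*(\mathcal N)$ |
| (I), $C\bar C\neq0$, $c$ symmetric | $H^2\times S^2$, equal radii | $\mathrm{USp}(p,q)$ |
| (II), $J^2=\mathbb 1$ | $S^3\times\mathbb R$ | $\mathrm U^*(p)\times\mathrm U^*(q)$ |
| (II), $J^2=-\mathbb 1$ | $H^3\times\mathbb R$ | $\mathrm{GL}(\mathcal N/2,\mathbb C)$ |
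| (I) with $C\bar C=0$, (II) with $J^2=0$, or (III) | $\mathbb R^4$, deformed supersymmetry | stabilizer of $\Phi$ |

*Table 2. All Euclidean backgrounds with $\mathcal N\ge4$. Here $p+q=\mathcal N$ with $p,q$ even.*

Case (III) is a single orbit for each $\mathcal N\ge4$. It preserves a twisted rotation group, because any rotation of $n$ and $m$ can be undone by an $R$-symmetry.

## 5 Discrete identifications

### 5.1 General comments

From now on $\mathcal N\ge2$. For $\mathcal N=2$, $\Phi$ denotes the fields $S^{ij}$, $\mathcal Z_{ab}$, $G_a$, $G_a{}^i{}_j$ of [4] and their barred partners.

A global background is a connected four-manifold with a principal $\mathcal H$-bundle over its frame bundle, a connection and a field $\Phi$. It is oriented and, in Lorentzian signature, time-oriented. This definition includes Wilson lines and spin structures twisted by the $R$-symmetry.

Each local background has a simply connected model $\widetilde M$. For $\mathcal N\ge3$ it is the symmetric space of Section 2.4. For $\mathcal N=2$ it is flat space or the universal cover of a coset in Tables 1 and 2 of [4]. Each model has a flat $R$-symmetry connection. It also has a complete metric connection for which $\Phi$ is parallel, and whose torsion and curvature are built from $\Phi$.

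We use the following theorem [17, Theorem VI.7.8]. Take two simply connected manifolds with complete connections whose torsion and curvature are parallel. Then any isomorphism of tangent spaces that matches these tensors extends to an affine isomorphism. In particular, every complete Riemannian background is covered by a model.

Let $\mathcal K$ be the group of automorphisms of the model, including their action on the bundle, that fix every Killing spinor. Fix a base point $o$. Let $\Xi(x)$ be the matrix that sends the value of each Killing spinor at $o$ to its value at $x$, and define
$$\mathcal O=\{x\in\widetilde M:\ \Xi(x)\in\mathcal H\}. \tag{5.1}$$
This set does not depend on the choice of frames.

*The group $\mathcal K$ acts freely on $\widetilde M$, and $\mathcal O$ is the orbit of $o$.* An element of $\mathcal K$ that fixes a point fixes all spinors there, so it is the identity. An element that takes $o$ to $x$ must act on spinors at $o$ by $\Xi(x)$, so $x\in\mathcal O$.

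Conversely, let $x\in\mathcal O$. In the coset frame, $\Xi(x)$ is the adjoint action of an inverse coset representative, so it preserves the triple bracket $[\{s,s'\},s'']$. Since it lies in $\mathcal H$, it also preserves the kernel of $\kappa$. On that kernel the triple bracket is the action of $R$. This part of $R$ determines $\Phi$, by (2.6) and (2.7) for $\mathcal N\ge3$ and by the algebra in Section 2 of [4] for $\mathcal N=2$. Hence $\Xi(x)$ preserves $\Phi$.

The quoted theorem now extends the Lorentz part of $\Xi(x)$ to an isometry, and the $R$-symmetry part extends as a constant. The resulting automorphism maps each Killing spinor to one with the same value at $x$. It therefore lies in $\mathcal K$.

*The action is proper.* The vector bilinears $v_I$ of a basis of Killing spinors span every tangent space, and $\mathcal K$ fixes each of them. So $\mathcal K$ is a closed group of isometries of the positive definite inverse metric $\sum_Iv_I\otimes v_I$.

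The Killing spinors of a quotient are those of $\widetilde M$ fixed by the deck group. We obtain the global classification.

*The backgrounds covered by $\widetilde M$ that keep all $4\mathcal N$ supercharges are exactly the spaces $\Gamma\backslash\widetilde M$, where $\Gamma$ is a discrete subgroup of the group $\mathcal K$ in Table 3.*

All of them are homogeneous, since the $v_I$ descend to the quotient. The table is derived in Section 5.2 and Appendix C.

| Simply connected model | $\mathcal K$ |
|---|---|
| flat, undeformed | $\mathbb R^4$ |
| $\mathrm{AdS}_4$; $\mathrm{AdS}_2\times S^2$ with any radii | $\mathbb Z$ |
| $S^4$; $H^4$; $H^2\times S^2$ with any radii | trivial |
| group manifold $\mathbb G$ of type (II), $pq=0$ | $\mathbb G$ |
| $\mathbb R\times S^3$, $pq\ne0$ | $\mathbb R\times\mathbb Z_2$ |
| $\mathrm{AdS}_3\times\mathbb R$ or Nappi–Witten, $pq\neq0$ | $\mathbb R\times\mathbb Z$ |
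| $H^3\times\mathbb R$; deformed flat space of type (II) | $\mathbb R$ |
| plane wave of type (I) | $\mathbb R\times\mathbb Z$ |
| † $\mathbb R^{1,1}\times S^2$; $\mathbb R^2\times S^2$; $H^2\times\mathbb R^2$ | $\mathbb R^2$ |
| † $\mathrm{AdS}_2\times\mathbb R^2$ | $\mathbb R^2\times\mathbb Z$ |
| † $S^3\times\mathbb R$ with $\mathcal Z$ or $\bar{\mathcal Z}$ nonzero, any warping | $\mathbb R\times\mathrm U(1)$ |
| † timelike stretched $\mathrm{AdS}_3\times\mathbb R$; its Euclidean version; $\mathrm{Heis}_3\times\mathbb R$ | $\mathbb R^2$ |
| † spacelike or null warped $\mathrm{AdS}_3\times\mathbb R$ | $\mathbb R^2\times\mathbb Z$ |
| † general plane wave with $\mathcal Z\ne0$ | given by (C.2) |
| † flat, with only a rank-two $\mathcal Z$ or $\bar{\mathcal Z}$ | $\mathbb R^2$ |
| any other deformed flat space | trivial |

*Table 3. The groups of allowed identifications. Rows marked † occur only for $\mathcal N=2$.*

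### 5.2 Backgrounds of types (I)–(III)

**$\mathrm{AdS}_4$, $S^4$ and $H^4$.** The supercharges form $\mathbb C^4\otimes\mathbb C^{\mathcal N}$, and $\Xi$ lies in a real form of $\mathrm{Sp}(4)$ acting on the first factor. It preserves chirality exactly when it stabilizes the base point of the quadric in $\mathbb R^5$, and then it is a Lorentz transformation. So $\mathcal K$ is the deck group over that quadric (over one sheet for $H^4$). It is trivial for $S^4$ and $H^4$. For $\mathrm{AdS}_4$ it is generated by the shift of global time by $2\pi$.

**Group manifolds.** In case (II) the Killing spinor equations are
$$\nabla_v\xi=-(vk)\,\xi J,\qquad \nabla_v\bar\xi=J\bar\xi\,(kv). \tag{5.2}$$
Let $J^2=\mathbb 1$. The traces of $vk$ and $kv$ contribute a flat $R$-symmetry connection along $J$, which does not affect (5.1). Apart from this, the spinors with $J=\pm1$ are parallel for
$$\nabla^\pm_vw=\nabla_vw\pm(vkw-wkv).$$
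At least one of these connections is therefore flat, with parallel, totally antisymmetric torsion dual to $k$. This is the Cartan–Schouten situation: $\widetilde M$ is a group $\mathbb G$ with bi-invariant metric, and $\nabla^\pm$ are its two parallelisms. The structure constants are proportional to $\epsilon_{abcd}k^d$. So $\mathbb G$ is $\mathbb R\times\mathrm{SU}(2)$, $\mathbb R\times\widetilde{\mathrm{SL}}(2,\mathbb R)$ or the simply connected Nappi–Witten group.

In an invariant frame, $\Xi(x)$ is the identity on one eigenspace of $J$ and the spin lift of $\mathrm{Ad}_x^{-1}$ on the other. If $pq=0$, this always lies in $\mathcal H$. If $pq\neq0$, it is a tensor product exactly when the spin lift is $\pm1$, that is, when $x$ is central. In that case it is an $R$-symmetry. Hence $\mathcal K$ is $\mathbb G$ for $pq=0$ and the centre of $\mathbb G$ otherwise.

**Euclidean type (II) with $J^2=-\mathbb 1$ or $0$.** Normal coordinates are global, and $\Xi(x)=\exp(-xk\otimes J)$ on chiral spinors. The real part of the quaternion $xk$ gives an $R$-symmetry. Its imaginary part $h$ contributes, in the two cases,
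$$\cosh|h|-\frac{\sinh|h|}{|h|}\,h\otimes J\qquad\text{or}\qquad 1-h\otimes J.$$
Since $J$ is not scalar, these are tensor products only for $h=0$. Thus $\mathcal K=\mathbb R$.

**Flat types (I) and (III).** Here $\Xi(x)=1-T_x$. In case (I), $T_x$ reverses chirality, and it is nonzero for $x\neq0$ because $x$ is invertible. In case (III),
$$\Xi(x)(\lambda u)=\lambda u-(un\lambda)\,xm.$$
If $un\lambda\neq0$, then $m$ maps $\ker u$ onto $B$, so this matrix has rank two for $x\ne0$. But $\mathcal H$ preserves rank. In both cases $\mathcal K$ is trivial.

In the remaining backgrounds of type (I), $C$ is a nondegenerate antisymmetric form. Their Killing spinor equations are direct sums of $\mathcal N=2$ equations, which are identical in Lorentzian signature. They are covered by Appendix C.

### 5.3 Compact Euclidean backgrounds

A compact quotient requires $\mathcal K\backslash\widetilde M$ to be compact. By Table 3 this leaves undeformed $\mathbb R^4$, $S^4$, $\mathbb R^2\times S^2$ and $S^3\times\mathbb R$. The compact Euclidean backgrounds with $4\mathcal N\ge8$ real supercharges are therefore:

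- flat tori $T^4$ with undeformed supersymmetry;
- the round $S^4$;
- the Hopf manifolds $\Gamma\backslash(\mathbb R\times\mathrm{SU}(2))$, with $\Gamma$ any cocompact discrete subgroup;
- for $\mathcal N=2$ only, metric products $T^2\times S^2$.

On a Hopf manifold, a nonzero $\mathcal Z$ or $\bar{\mathcal Z}$ is allowed exactly when $\mathcal N=2$ and $\Gamma$ lies in a subgroup $\mathbb R\times\mathrm U(1)$. A splitting with $pq\ne0$ is allowed exactly when $\mathcal N\ge4$ and $\Gamma\subset\mathbb R\times\mathbb Z_2$.

## 6 Discussion and conclusions

Together with [2, 3, 4], Tables 1 and 2 complete the local classification of fully supersymmetric real rigid backgrounds in Lorentzian and Euclidean signature. The extra geometries at $\mathcal N=2$ have two sources. The first step of Appendix A fails there, which allows the field $W_{ab}$. Also, $\mathfrak{sl}(2)$ preserves a two-form, which allows $Y$ and $G$ to coexist.

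Table 3 answers the question about quotients raised in [4]. The quantized circle lengths found there for backgrounds with $G_a{}^i{}_j\ne0$ assume a vanishing $\mathrm{SU}(2)_R$ connection. With a Wilson line along $J$, every length is allowed. The table also contains less evident identifications, such as the simultaneous antipodal map of $\mathrm{AdS}_2\times S^2$ and the resonant plane wave quotients of Appendix C.

We have not treated identifications that reverse orientation or time orientation, Lorentzian backgrounds that are not covered by a full model, or matter actions. A theory with less than the full $R$-symmetry admits only those $\Gamma$ whose Wilson lines lie in its symmetry group.

## A Solution of the Bianchi identity

Let $\mathcal N\ge3$. By chirality, (2.3) splits into three independent parts:

- one containing $R(Q,Q)$ and the part of $T$ that takes $Q$ to $\bar Q$;
- its mirror;
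- one containing $R(Q,\bar Q)$ and the chirality-preserving part of $T$.

The identity is linear and makes sense for arbitrary triples. The construction of Section 2.2 solves it even if $X$ has no symmetry. It also solves it if $G$ is replaced by an independent $G'$ in the second line of (2.4). In (2.7), $a$ then contains $G'$, $b$ contains $G$, and $r=\Theta G+G'\Theta$. We reduce a given solution to zero by subtracting these model solutions.

**The chiral part.** Let $(a,b,r)=R(\lambda u,\lambda'u')$ with $a,b$ traceless. The $\bar Q$ component of (2.3) on $(\lambda u,\lambda'u',z\mu)$ is
$$rz\mu-z\mu b+(u'z)\,T_{\lambda'\mu}(\lambda u)+(uz)\,T_{\lambda\mu}(\lambda'u')=0. \tag{A.1}$$
Since $\mathcal N\ge3$, there is $z\ne0$ with $uz=u'z=0$. Then $\mu b\propto\mu$ for all $\mu$, so $b=0$.

Next take $uz=0$ and $u'z=1$. This gives $T_{\lambda'\mu}(\lambda u)=-(rz)\mu$, with $rz$ independent of $\mu$. So $T$ has the form of the second term of (2.5) for a unique $X$. After subtracting that model, (A.1) gives $r=0$.

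The identity on three chiral spinors now reads $\sum_{\rm cyclic}a(\lambda u,\lambda'u')\lambda''u''=0$. Taking $u,u',u''$ independent gives $a=0$. The original triple is therefore (2.6), and $\operatorname{tr}a=0$ is the stated antisymmetry of $X$. The mirror argument gives $\bar X$.

**The mixed part.** Write $R(\lambda u,z\mu)=R_{\lambda\mu}(zu)$. The $Q$ component of the same identity is
$$\big[(uz)T_{\lambda\mu}+R_{\lambda\mu}(zu)\big](\lambda'u')+\big[(u'z)T_{\lambda'\mu}+R_{\lambda'\mu}(zu')\big](\lambda u)=0. \tag{A.2}$$
Put $\lambda'=\lambda$, $u'=u$ and $uz=0$. Then $a_{\lambda\mu}(zu)\lambda\propto\lambda$. Such matrices $zu$ span the traceless matrices $\Theta$.

As a linear function of $\lambda$, the traceless matrix $a_{\lambda\mu}(\Theta)$ has components of spin $3/2$ and $1/2$. The condition just found removes the first. So on traceless $\Theta$, $a$ is the traceless part of $\lambda\operatorname{tr}(\Theta G'_{\cdot\mu})$ for a unique traceless $G'$. Likewise $b$ defines a traceless $G$. After subtracting this model, $a$ and $b$ are the scalars
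$$a=-\tfrac12\operatorname{tr}(\Theta G'_{\lambda\mu}),\qquad b=-\tfrac12\operatorname{tr}(\Theta G_{\lambda\mu}).$$

Now take $uz=u'z=0$ and $\lambda,\lambda'$ independent in (A.2). For $\Theta=zu$ we find $u'(r-a)=0$, so the image of $r-a$ lies along $z$. By the mirror argument, $r-b$ vanishes on $\ker u$. These two matrices have rank at most one and differ by a multiple of the identity. Since $\mathcal N\ge3$, they are equal. Hence $G=G'$ and $r-a\propto zu$.

For fixed $v=\lambda\mu$, the linear map $\Theta\mapsto r-a$ thus has every rank-one nilpotent matrix as an eigenvector. These matrices form a connected spanning set, and there are only finitely many eigenvalues. So the map is a scalar $2k_v$. This is the model with $G_v=k_v\mathbb 1$, which we subtract.

What remains of $R_v(\Theta)$ is proportional to $\operatorname{tr}\Theta$ and lies in $\mathfrak h$, so a shift of the connection removes it. Then (A.2) with $uz=1$ and $u'z=0$, together with its mirror, gives $T=0$. The tensors $X$, $\bar X$ and $G$ were read from components that the shift does not change, so they are unique.

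## B Solution of the integrability conditions

### B.1 Nonzero $X$ or $\bar X$

Write $Cu=C(u,\cdot)$, $\bar Cz=\bar C(z,\cdot)$ and $Y_\lambda=Y(\lambda,\lambda)$. The matrix $r=zu$ acts on a symmetric $C$ as $z\odot Cu$ and on a symmetric $\bar C$ as $-u\odot\bar Cz$. For antisymmetric tensors, replace $\odot$ by $\wedge$. By (2.6), the triple $\tfrac12R(\lambda u,\lambda u)$ has
$$a=S(u,u)\,\lambda\,\epsilon(\lambda,\cdot),\qquad r=(Y_\lambda u)\,u. \tag{B.1}$$
Its action on $S$ gives $Y_\lambda u\odot Su=0$ for all $\lambda$ and $u$. Hence $S=0$ or $Y=0$.

**Suppose $Y\ne0$.** The action of (B.1) on $Y$ gives $Y_\lambda u\wedge Y_{\lambda'}u=0$. Thus $Y_{\lambda'}u=t(u)Y_\lambda u$ wherever $Y_\lambda u\neq0$. If $Y_\lambda u$ and $Y_\lambda u'$ are independent, linearity gives $t(u)=t(u+u')=t(u')$. A nonzero $Y_\lambda$ has rank at least two, so $t$ is constant. Therefore $X=cC$ with $C$ antisymmetric.

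The matrices $(Cu)u$ must commute with $G_v$. This gives $uG_v\propto u$ for generic $u$, so $G_v=k_v\mathbb 1$. For traceless $\Theta$, $R_v(\Theta)$ is then the $R$-symmetry $2k_v\Theta$. Since $\mathfrak{sl}(\mathcal N)$ preserves no two-form for $\mathcal N\ge3$, we get $G=0$.

**Suppose $S\ne0$.** The triples (B.1) span $\mathfrak{sl}(A)$, which fixes no nonzero vector. Again $G=0$, and $X=cC$ with $c=\epsilon$ and $C=S$.

The mirror argument factorizes $\bar X$. It remains to impose the invariance of $X$ and $\bar X$ under (2.6) and its mirror. In (2.6), $a$ always preserves $c$: for $c=\epsilon$ it is traceless, and for symmetric $c$ it is a multiple of $c$ with one index raised. The matrices $r$ span the same space as
$$(Cu)u\quad(C\text{ antisymmetric}),\qquad (Cu)u'-(Cu')u\quad(C\text{ symmetric}),$$
and these preserve $C$. Invariance of $\bar C$ gives the following conditions.

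- If $C$ and $\bar C$ are antisymmetric, then $u\wedge\bar CCu=0$.
- If both are symmetric, then $u'\odot\bar CCu=u\odot\bar CCu'$.
- If $C$ is antisymmetric and $\bar C$ is symmetric, then $u\odot\bar CCu=0$. The opposite case is the mirror of this one.

The first two conditions say that $C\bar C\propto\mathbb 1$. The third says that $C\bar C=0$, which also makes $C$ invariant under the mirror of (2.6). For tensors of opposite symmetry, $C\bar C=0$ is equivalent to $C\bar C\propto\mathbb 1$. So (I) is necessary and sufficient.

### B.2 Vanishing $X$ and $\bar X$

For $v=\lambda\mu$ and $w=\lambda'\mu'$, put $\tilde v=\lambda'\mu$ and $\tilde w=\lambda\mu'$. This exchange extends to an involution on tensors with two vector indices. By (2.7), the condition $R_v(\Theta)G=0$ is
$$[\{\Theta,G_v\},G_w]=\operatorname{tr}(\Theta G_{\tilde v})\,G_{\tilde w}-\operatorname{tr}(\Theta G_{\tilde w})\,G_{\tilde v}. \tag{B.2}$$
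In case (II) both sides vanish. In case (III) all products $G_vG_w$ vanish, and both sides equal $G_v\Theta G_w-G_w\Theta G_v$. So these cases solve (B.2) for every $\Theta$, traceless or not, as used in Section 2.4.

Conversely, assume (B.2) for traceless $\Theta$. The right side is antisymmetric in $v,w$. The symmetric part therefore gives $[\Theta,G_v^2]=0$ for every vector $v$, so $\{G_v,G_w\}\propto\mathbb 1$. If $G$ factorizes as $kJ$, we are in case (II). Assume from now on that it does not.

The trace of (B.2) gives $\operatorname{tr}(\Theta G)\wedge\operatorname{tr}G=0$. If $\operatorname{tr}G$ were nonzero, $G$ would factorize. So $\operatorname{tr}G=0$, and we may take $\Theta=G_y$ for any vector $y$. The left side of (B.2) then vanishes, which gives $\operatorname{tr}(G_yG)\wedge G=0$. Since $G$ does not factorize, $\operatorname{tr}(G_yG_v)=0$. Hence the $G_v$ anticommute.

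The tensor $F_{vw}=G_vG_w$ is now antisymmetric and traceless. Applying (B.2) to the traceless part of an arbitrary $\Theta$ gives
$$\{\Theta,F_{vw}\}+G_v\Theta G_w-G_w\Theta G_v-\tfrac4{\mathcal N}(\operatorname{tr}\Theta)F_{vw}=\operatorname{tr}(\Theta G_{\tilde v})G_{\tilde w}-\operatorname{tr}(\Theta G_{\tilde w})G_{\tilde v}. \tag{B.3}$$
Set $\Theta=E_i{}^j$, multiply on the left by $E_j{}^i$, and sum over $i,j$. The result is
$$\big(\mathcal N-\tfrac4{\mathcal N}\big)F_{vw}=2F_{\tilde v\tilde w}.$$
The exchange has eigenvalues $\pm1$, and $\mathcal N-4/\mathcal N=\pm2$ has no integer solution. Thus $F=0$.

Now put $\Theta=z_1u_1$ in (B.3), and multiply by $u_2$ on the left and $z_2$ on the right:
$$\begin{aligned}&(u_2G_vz_1)(u_1G_wz_2)-(u_2G_wz_1)(u_1G_vz_2)\\&\qquad=(u_1G_{\tilde v}z_1)(u_2G_{\tilde w}z_2)-(u_1G_{\tilde w}z_1)(u_2G_{\tilde v}z_2).\end{aligned}$$
For $\lambda'=\lambda$ and $z_1=z_2$ the two sides are opposite, so both vanish. The same happens for $\mu'=\mu$ and $u_1=u_2$. So the multilinear form $\phi=uG_{\lambda\mu}z$ has rank at most one as a bilinear form in $(\mu,u)$, and also as a bilinear form in $(\lambda,z)$.

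By unique factorization, a polynomial matrix of rank one is a polynomial column times a polynomial row. The irreducible factors of $\phi$ partition its four arguments. We have shown that $\mu$ and $u$ lie in different factors, and so do $\lambda$ and $z$. Hence
$$\phi=\phi_1(\lambda,\mu)\,\phi_2(u,z)\qquad\text{or}\qquad\phi=(un\lambda)(\mu mz).$$
The first form was excluded. In the second, $F=0$ gives $mn=0$, which is case (III).

## C Details of the $\mathcal N=2$ quotients

We use the algebras and coset parametrizations of Sections 3 and 6 and Appendices C and D of [4].

**Deformed flat space.** Up to the mirror case, $\Xi(x)-1$ reverses chirality and is proportional to $x^a(S_{ij}\delta_{ab}-\epsilon_{ij}\mathcal Z_{ab})\bar\sigma^b$. For $x\neq0$ it vanishes exactly when $S=0$ and $x\in\ker\mathcal Z$. This gives the last two rows of Table 3.

In all other cases not treated in Section 5.2, $S^{ij}$, $\bar S^{ij}$ and $G_a{}^i{}_j$ vanish. Then $\Xi$ acts trivially on the $\mathrm{SU}(2)_R$ index. On the four spinor components, $P_a$ acts as
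$$-2iG^b\gamma_5\gamma_{ba}+\tfrac14\big(\mathcal Z_{ab}(1+\gamma_5)-\bar{\mathcal Z}_{ab}(1-\gamma_5)\big)\gamma^b. \tag{C.1}$$
These matrices and the Lorentz generators are traceless, so $\det\Xi=1$. A chirality-preserving matrix of determinant one that obeys the reality condition is a Lorentz transformation times a $\mathrm U(1)_R$ or $\mathrm{SO}(1,1)_R$ transformation. Therefore *$x\in\mathcal O$ exactly when $\Xi(x)$ commutes with $\gamma_5$*.

**Products of two surfaces.** In the $\mathrm D(2,1;\alpha)$ basis of [4] we have $\Xi=g_1\otimes g_2$ and $\gamma_5=\sigma_3\otimes\sigma_3$. A flat factor has $g_i=1$. The condition is $g_i^{-1}\sigma_3g_i=\pm\sigma_3$, with the same sign for both factors.

Each curved factor covers the adjoint orbit of $\sigma_3$. This orbit contains $-\sigma_3$ for $S^2$ and $\mathrm{AdS}_2$, but not for $H^2$. So the minus sign occurs only on $\mathrm{AdS}_2\times S^2$. There, in global coordinates, $\mathcal K$ is generated by
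$$(\tau,\rho,\vec n)\mapsto(\tau+\pi,-\rho,-\vec n).$$
In the other cases $\mathcal K$ consists of the translations of the flat factor, if there is one, and the shifts $\tau\mapsto\tau+2\pi j$, $j\in\mathbb Z$, of an $\mathrm{AdS}_2$ factor.

**Warped spaces.** Here $\widetilde M=\mathbb R\times\mathbb G_3$, where $\mathbb G_3$ is $\mathrm{SU}(2)$, $\widetilde{\mathrm{SL}}(2,\mathbb R)$ or $\mathrm{Heis}_3$. The factor $\mathbb R$ preserves chirality. By (C.1), a generator of $\mathbb G_3$ preserves chirality exactly when its translation part lies in the kernels of $\mathcal Z$ and $\bar{\mathcal Z}$. This singles out the direction of the fibre.

For the two simple groups the spinors form doublets. An element therefore acts as $y^0+y^It_I$, where the $t_I$ are the generators and $(y^0,y^I)$ are embedding coordinates. It preserves chirality exactly when $y^It_I$ points along the fibre. These elements form the product of the fibre subgroup with the centre. That product is

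- $\mathrm U(1)$ in $\mathrm{SU}(2)$;
- $\mathbb R$ for an elliptic fibre of $\widetilde{\mathrm{SL}}(2,\mathbb R)$, which contains the centre;
- $\mathbb R\times\mathbb Z$ for a hyperbolic or parabolic fibre.

For $\mathrm{Heis}_3$ the action is $1+x^1t_1+x^2t_2$, so only the centre survives. In each case the bilinears generate the left translations of $\mathbb R\times\mathbb G_3$. So $\mathcal K$ acts by right translations and is isomorphic to the subgroup $\mathcal O$.

**Plane waves.** The general case has
$$G^a=g\,\delta^a_+,\qquad \mathcal Z_{-1}=\sqrt2\,\lambda_+,\qquad \mathcal Z_{-2}=-i\sqrt2\,\lambda_-,$$
with real parameters $g,\lambda_\pm$. Use the global parametrization $e^{x^+P_+}e^{x^-P_-}e^{x^1P_1+x^2P_2}$, and split the spinors into their two boost weights. From (C.1):

- $P_+$ acts as zero.
- $P_-$ preserves the weights. Its two $2\times2$ blocks square to $-\omega_\pm^2$, where $\omega_\pm^2=4g^2+\tfrac12(\lambda_+\pm\lambda_-)^2$. Their chirality-reversing entries have modulus $|\lambda_+\pm\lambda_-|/\sqrt2$.
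- $x^1P_1+x^2P_2$ shifts the weight and squares to zero. Its chirality-reversing part is proportional to $\lambda_+x^1-i\lambda_-x^2$ and its conjugate.

The weight-preserving and weight-shifting parts of $\Xi$ must each preserve chirality. Hence $\mathcal O$ is defined by
$$\lambda_+x^1=\lambda_-x^2=0,\qquad(\lambda_+\pm\lambda_-)\sin(\omega_\pm x^-)=0. \tag{C.2}$$
For $\mathcal Z\neq0$, the identity component of $\mathcal K$ is $\mathbb R^2$ if $\lambda_+\lambda_-=0$ and $\mathbb R$ otherwise. The group of components is $\mathbb Z$ if $\lambda_+^2=\lambda_-^2$ or if $\omega_+/\omega_-$ is rational. In all other cases $\mathcal K$ is connected.
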